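\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbox}{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bd}{\operatorname{bd}}
\newtheorem{thm}{}[section]

\title{A short proof of the coarse Menger theorem in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph drawn in the plane, and let $S,T$ be sets of vertices incident with its infinite region. Nguyen, Scott and Seymour proved a coarse form of Menger's theorem in this setting: unless there are $k+1$ paths from $S$ to $T$ with pairwise distance more than $c$, all $S$-$T$ paths can be hit by at most $k$ connected subgraphs whose diameters sum to at most $200k^3c$. We give a short proof, with $132$ in place of $200$. The distant paths are read off from a map from the regions of the drawing to a tree, and a parity argument shows that only the regions where the boundary switches between $S$ and $T$ need to be controlled.
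\end{abstract}

\section{Introduction}

By Menger's theorem~\cite{menger}, if $S,T$ are sets of vertices of a graph, then either there are $k+1$ vertex-disjoint $S$-$T$ paths, or some set of at most $k$ vertices meets every $S$-$T$ path. In coarse graph theory one wants the paths to be far apart, and is willing to replace the $k$ vertices by $k$ balls of bounded radius.

Graphs here are finite and simple. Two subgraphs of $G$ are {\em $c$-distant} if every path of $G$ between them has at least $c$ edges. The diameter of a connected subgraph is measured within that subgraph. The following was proposed by Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{ahjkw} and by Georgakopoulos and Papasoglu~\cite{gp}.

\begin{thm}\label{conj}
{\bf Coarse Menger conjecture (false in general):} Given $c,k\ge 0$, there is a number $\ell$ such that, whenever $G$ is a graph and $S,T\subseteq V(G)$, either $G$ has $k+1$ pairwise $c$-distant $S$-$T$ paths, or the union of at most $k$ balls of radius $\ell$ meets every $S$-$T$ path.
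\end{thm}

This holds when $k=1$~\cite{ahjkw,gp}, for graphs of bounded path-width~\cite{as5}, and for graphs whose cycle space is generated by cycles of bounded length~\cite{albrechtsen}. Nguyen, Scott and Seymour disproved it in general~\cite{counterex}, even if the number of balls may be any function of $c$ and $k$~\cite{as4}. That weaker version is true for graphs on a fixed surface, by Bla\v{z}ej, Pilipczuk and Protopapas~\cite{bpp}, and for graphs excluding a fixed minor, by Liu~\cite{liu}.

As far as we know, \ref{conj} itself is open for planar graphs. Nguyen, Scott and Seymour~\cite{as6} settled the case when $S,T$ are {\em on the outside}, meaning that each vertex of $S\cup T$ is incident with the infinite region of the drawing. Our aim is a simpler proof of their theorem, which is the following with $200$ in place of $132$.

\begin{thm}\label{main}
Let $c,k\ge 0$ be integers, and let $G$ be a plane graph with $S,T$ on the outside. Then either:
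\begin{itemize}
\item $G$ has $k+1$ pairwise $(c+1)$-distant $S$-$T$ paths; or
\item there are at most $k$ connected subgraphs of $G$, with diameters summing to at most $132k^3c$, whose union meets every $S$-$T$ path.
\end{itemize}
\end{thm}

The proof in~\cite{as6}, the only earlier one that we know, begins with a linkage theorem for intervals of the boundary with prescribed demands, proved by pushing paths towards the boundary one at a time. This handles the case when $S,T$ alternate a bounded number of times. Three more lemmas, and a second round of contractions in the drawing, reduce the general case to that one.

We keep three ideas from~\cite{as6}: the obstructions called ``booms''; the plan of contracting a few shortest booms and applying Menger's theorem; and the use of the neighbourhood of a short path to split the boundary. What changes is that we work with regions instead of paths. By parity, any set of regions that contains an odd number of ``odd'' regions has an $S$-$T$ path in its boundary. Consequently no demands need be prescribed, and the linkage theorem is replaced by the extension of a map into a tree (\ref{spread}). The reduction is replaced by one short lemma (\ref{wide}), and we never contract the drawing.

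The tools are classical. Obtaining paths from a labelling of the regions goes back at least to Hassin~\cite{hassin}, and Schrijver~\cite{schrijver} used labels in a free group to find disjoint paths. The parity argument is of the kind familiar from odd cuts in planar duals (see Seymour~\cite{oddcuts}), and extending a map one point at a time by intersecting balls is the method of Aronszajn and Panitchpakdi~\cite{ap}. Beyond Menger's theorem and elementary plane topology, the proof is self-contained.

\section{Odd regions}

We first put the drawing in a convenient form. We may assume that $S,T\ne\emptyset$. Attach a new leaf to each vertex of $S$, and a new leaf to each vertex of $T$ (so a vertex of $S\cap T$ receives two). Draw the new edges in the infinite region, with the leaves on a large circle surrounding $G$, and replace $S,T$ by the two sets of new leaves. Either outcome of \ref{main} for the new graph gives the same outcome for the old one, on moving each new leaf back to its neighbour.

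So from now on $G$ is drawn (polygonally) in a closed disc $\Sigma$; the sets $S,T$ are nonempty and disjoint, and their vertices have degree one; and the drawing meets the boundary circle $\bd(\Sigma)$ precisely in $S\cup T$. We also fix $c\ge 0$.

A {\em region} is a component of what remains of $\Sigma$ when the drawing is removed. A subgraph {\em touches} a region if one of its vertices is incident with that region. The points of $S\cup T$ divide $\bd(\Sigma)$ into open arcs, called {\em gaps}, and a gap is {\em mixed} if it has one end in $S$ and the other in $T$. A region is {\em odd} if it includes an odd number of mixed gaps. For a set $R$ of regions, let $\partial R$ be the subgraph formed by the edges that have a member of $R$ on exactly one side.

\begin{thm}\label{parity}
If a set $R$ of regions contains an odd number of odd regions, then $\partial R$ includes an $S$-$T$ path.
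\end{thm}
\Proof
Consider the gaps included in members of $R$. An odd number of them are mixed, and each of the others has zero or two ends in $S$. Hence an odd number of vertices of $S$ are ends of exactly one of these gaps; and such vertices are precisely the vertices of $S$ in $\partial R$. So some component of $\partial R$ contains an odd number of vertices of $S$. They have degree one, and therefore this component has a vertex $v\notin S$ of odd degree in $\partial R$. But every vertex not in $S\cup T$ has even degree in $\partial R$, because in going around it we enter and leave $R$ equally often. Thus $v\in T$. This proves \ref{parity}.~\bbox

Let $\mathcal Q$ be a set of connected subgraphs that together contain every vertex of $G$. A {\em $\mathcal Q$-chain} of {\em length} $t\ge 0$ from a region $a$ to a region $b$ is a sequence
$$a=r_0,Q_1,r_1,\ldots,Q_t,r_t=b,$$
where each $r_h$ is a region, and each $Q_h\in\mathcal Q$ touches $r_{h-1}$ and $r_h$. The union of the terms of a chain is an arcwise connected subset of $\Sigma$. Let $d_{\mathcal Q}(a,b)$ be the least length of a $\mathcal Q$-chain from $a$ to $b$. This is a metric on the set of regions; it is finite because the regions on the two sides of an edge have distance at most one.

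Following~\cite{as6}, we call a path of $G$ with at most $c$ edges a {\em log}. When $\mathcal Q$ is the set of all logs, we call a $\mathcal Q$-chain a {\em boom}, and write $d$ for $d_{\mathcal Q}$.

Choose a point of $\bd(\Sigma)$ in each odd region, and number the odd regions $w_1,\ldots,w_n$ in the clockwise order of these points. We will need the following twice.

\begin{thm}\label{cross}
Let $1\le p<i<q\le n$, and let $B$ be a connected subgraph touching $w_p$ and $w_q$. If $j\le p$ or $j\ge q$, then every chain from $w_i$ to $w_j$ has a term that is $w_p$, or $w_q$, or a subgraph meeting $B$.
\end{thm}
\Proof
We may assume that $j\ne p,q$. There is a curve in $w_p\cup B\cup w_q$ between the chosen points of $w_p,w_q$, and a curve in the union of the chain between the chosen points of $w_i,w_j$. Their ends alternate on $\bd(\Sigma)$, so the curves intersect. Since the regions are disjoint from one another and from the drawing, this proves \ref{cross}.~\bbox

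\section{Moving paths apart}

An $S$-$T$ path meets $\bd(\Sigma)$ only at its ends, and so divides $\Sigma$ into two sides. It {\em separates} two regions if they lie on different sides. Each side includes an arc of $\bd(\Sigma)$ running from $S$ to $T$, hence an odd number of mixed gaps, and hence an odd number of odd regions.

\begin{thm}\label{spread}
Let $P_1,\ldots,P_m$ be vertex-disjoint $S$-$T$ paths, where $m\ge1$. Suppose that for all odd regions $a,b$, at most $d(a,b)$ of these paths separate $a,b$. Then there are $m$ pairwise $(c+1)$-distant $S$-$T$ paths.
\end{thm}
\Proof
The paths cut $\Sigma$ into $m+1$ pieces. These pieces are the vertices of a tree $\Gamma$ with edges $e_1,\ldots,e_m$, where $e_i$ joins the two pieces that border $P_i$. For each odd region $a$, let $\phi(a)$ be the piece that includes $a$. The distance in $\Gamma$ between $\phi(a),\phi(b)$ is the number of paths that separate $a,b$, and so
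\begin{equation}\tag{$*$}
\dist_\Gamma(\phi(a),\phi(b))\le d(a,b)
\end{equation}
for all odd regions $a,b$.

\claim{1}{$\phi$ can be extended to a map from all regions to $V(\Gamma)$ that satisfies $(*)$ for all $a,b$.}
We add the regions one at a time. Let $r$ be the next, and for each $a$ where $\phi$ is already defined, take the ball in $\Gamma$ with centre $\phi(a)$ and radius $d(a,r)$. Every two of these balls intersect, since $\dist_\Gamma(\phi(a),\phi(b))\le d(a,r)+d(r,b)$. But pairwise intersecting subtrees of a tree have a common vertex. (Root the tree, and among the top vertices of the subtrees take one farthest from the root.) Let $\phi(r)$ be a vertex in all the balls. This proves (1).

\medskip

For $1\le i\le m$, choose a component of $\Gamma\setminus e_i$, and let $R_i$ be the set of regions that $\phi$ maps into it. The odd regions in $R_i$ are just those on one side of $P_i$, so their number is odd. By \ref{parity}, $\partial R_i$ includes an $S$-$T$ path $P_i'$.

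Each vertex of $P_i'$ is an end of an edge of $\partial R_i$. The regions $a,b$ on the two sides of this edge satisfy $d(a,b)\le 1$, and are mapped to different components of $\Gamma\setminus e_i$. So by $(*)$ they are mapped to the two ends of $e_i$. Now suppose that a log meets both $P_i'$ and $P_j'$, where $i\ne j$. Then every end of $e_i$ or $e_j$ is the image of a region that this log touches. By $(*)$ these ends are pairwise adjacent; but there are at least three of them, and $\Gamma$ is a tree, a contradiction. Hence $P_1',\ldots,P_m'$ are pairwise $(c+1)$-distant. This proves \ref{spread}.~\bbox

\section{The coarse Menger conjecture in a disc}

There may be arbitrarily many odd regions, but we will see that they fall into few classes. The {\em hub} of a log $Q$ is the subgraph induced on the vertices within distance $c$ of $Q$. It is connected, has diameter at most $3c$, and includes every log that meets $Q$. An {\em interval} is a set $\{w_p,w_{p+1},\ldots,w_q\}$ with $1\le p\le q\le n$, and it is {\em wide} if no hub touches all its members. The next proof imitates the usual way to find a vertex of degree at most two in an outerplanar graph.

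\begin{thm}\label{wide}
If there are $3k+1$ pairwise disjoint wide intervals, then there are $k+1$ pairwise $(c+1)$-distant $S$-$T$ paths.
\end{thm}
\Proof
We begin with:

\claim{1}{Let $I_1,\ldots,I_m$ be pairwise disjoint wide intervals, in increasing order, where $m\ge 1$. Then there exist $p$ and $a\in I_p$ such that, whenever a log touches both $a$ and a member of some $I_q$, we have $|q-p|\le 1$.}
We may assume that some log $Q$ touches regions $u\in I_i$ and $v\in I_j$ with $j-i\ge 2$, for otherwise any $p,a$ will do. Choose these with $j-i$ minimum, and let $p=i+1$. Since $I_p$ is wide, it has a member $a$ not touched by the hub of $Q$. Suppose that a log $Q'$ touches $a$ and some $b\in I_q$. Then $Q'$ is not included in the hub of $Q$, and so is disjoint from $Q$. By \ref{cross}, applied to $Q$ and the boom $a,Q',b$, it follows that $i\le q\le j$. Thus $|q-p|<j-i$, and so $|q-p|\le 1$ by the minimality of $j-i$. This proves (1).

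\medskip

Apply (1) to the given intervals, select $a$, discard $I_p$ and the (at most two) intervals next to it in the list, and repeat with the intervals that remain. In this way we select $k+1$ odd regions, no two touched by the same log. For each selected region $a$, \ref{parity} gives an $S$-$T$ path in $\partial\{a\}$, and all its vertices are incident with $a$. So no log meets two of these paths. This proves \ref{wide}.~\bbox

We can now prove \ref{main}. By the reduction in Section 2, it is enough to show:

\begin{thm}\label{main2}
Let $k\ge0$, and suppose that $G$ does not have $k+1$ pairwise $(c+1)$-distant $S$-$T$ paths. Then there are at most $k$ connected subgraphs of $G$, with diameters summing to at most $132k^3c$, whose union meets every $S$-$T$ path.
\end{thm}
\Proof
If $k=0$ there is no $S$-$T$ path, so we assume that $k\ge 1$. Divide $w_1,\ldots,w_n$ into intervals from left to right, ending each as soon as it becomes wide or reaches $w_n$. All but possibly the last are wide, and so by \ref{wide} there are at most $3k+1$ of them. For each of these intervals $\{w_p,\ldots,w_q\}$ with $q\ge p+3$, choose a hub that touches all of $w_p,\ldots,w_{q-1}$, and call $\{w_{p+1},\ldots,w_{q-2}\}$ a {\em class}. Let every other odd region form a class by itself. Then there are at most $12k+4$ classes; and if a class has more than one member, some chosen hub touches all its members and the odd regions immediately before and after it.

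For every two distinct classes, choose a shortest boom from a member of one to a member of the other, provided that it has length at most $k$. Let $F$ be the spanning subgraph of $G$ whose edges are those of the chosen hubs and of the logs of the chosen booms, and let $\mathcal F$ be the set of components of $F$. The diameter of a connected union of connected graphs is at most the sum of their diameters. So the diameters of all the members of $\mathcal F$ sum to at most
$$(3k+1)\cdot 3c+\binom{12k+4}{2}kc\le 12kc+120k^3c\le 132k^3c.$$

\claim{1}{If $a,a'$ belong to the same class, and $b$ is an odd region not in this class, then $d_{\mathcal F}(a,b)=d_{\mathcal F}(a',b)$.}
We may assume that $a\ne a'$. Let $u,v$ be the odd regions immediately before and after the class; then some $B\in\mathcal F$ touches $a,u$ and $v$. Let $r_0,Q_1,r_1,\ldots,Q_t,r_t$ be a shortest $\mathcal F$-chain from $a'$ to $b$. By \ref{cross}, there exists $h\ge 1$ such that either $r_h\in\{u,v\}$, or $Q_h$ meets $B$ and hence equals $B$. In both cases $B$ touches $r_h$, and so $a,B,r_h,\ldots,r_t$ is an $\mathcal F$-chain from $a$ to $b$ of length at most $t$. By the symmetry between $a,a'$, this proves (1).

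\claim{2}{If $a,b$ are odd regions with $d(a,b)\le k$, then $d_{\mathcal F}(a,b)\le d(a,b)$.}
We may assume that $a\ne b$. If they are in the same class, then $d_{\mathcal F}(a,b)\le 1\le d(a,b)$. Otherwise, we chose a boom of length at most $d(a,b)$ from some $a'$ in the class of $a$ to some $b'$ in the class of $b$. Each of its logs is included in a member of $\mathcal F$, and so two applications of (1) give
$$d_{\mathcal F}(a,b)=d_{\mathcal F}(a',b)=d_{\mathcal F}(a',b')\le d(a,b).$$
This proves (2).

\medskip

Apply Menger's theorem to the images of $S,T$ in the abstract graph obtained from $G$ by contracting each member of $\mathcal F$ to a vertex. If there are at most $k$ members of $\mathcal F$ whose union meets every $S$-$T$ path of $G$, we are done. Otherwise the contracted graph has $k+1$ vertex-disjoint paths between the images of $S,T$. Since the members of $\mathcal F$ are connected, these yield vertex-disjoint $S$-$T$ paths $P_1,\ldots,P_{k+1}$ of $G$, such that no member of $\mathcal F$ meets two of them.

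Let $a,b$ be odd regions. Every $P_i$ that separates $a,b$ meets one of the subgraphs in a shortest $\mathcal F$-chain from $a$ to $b$. So the number of such paths is at most $\min(k+1,d_{\mathcal F}(a,b))$, and by (2) this is at most $d(a,b)$. But then \ref{spread} provides $k+1$ pairwise $(c+1)$-distant $S$-$T$ paths, a contradiction. This proves \ref{main2}, and hence \ref{main}.~\bbox

\end{document}
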